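\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\reals{{\mathbb R}}
\def\PP{{\mathcal P}}

\title{A short proof of the bound on rich lenses\\ in arrangements of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ezra, Raz, Sharir and Zahl on rich lenses, without its logarithmic factor: among $n$ circles in the plane, a family of pairwise non-overlapping $k$-rich lenses has $O(n^{3/2}/k^{5/2}+n/k)$ members and total degree $O(n^{3/2}/k^{3/2}+n)$. One polynomial partition handles every $k\ge2$, with no induction and no ruled surfaces. The partitioning theorem for points is the only result we quote. In particular, the case $k=2$ is proved here too.
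\end{abstract}

\section{Introduction}

Fix a set $C$ of circles in the plane. A \emph{lens} $\lambda_{p,q}(C')$ is given by two distinct endpoints $p,q$ and a set $C'\subset C$ of circles through both, which are said to \emph{participate} in it. Its \emph{degree} is $|C'|$, and it is \emph{$k$-rich} when $|C'|\ge k$. Two lenses \emph{overlap} if, on some circle participating in both, the shorter arcs between their respective endpoints intersect.\footnote{If the endpoints of one lens are antipodal on this circle, the condition is instead that the endpoints of the other lie on opposite half-circles. In particular, two diameters always overlap.} For a family $\Lambda$ of lenses, $\deg(\Lambda)$ denotes the sum of their degrees.

Non-overlapping lenses govern how many cuts are needed to turn circles into pseudo-segments, and so they enter the known bounds on point-circle incidences. For $k=2$, Marcus and Tardos~\cite{MT}, improving on~\cite{ANPPSS}, bounded their number by $O(n^{3/2}\log n)$. Janzer, Janzer, Methuku and Tardos~\cite{JJMT} later removed the logarithm. For general $k$, Ezra, Raz, Sharir and Zahl~\cite{ERSZ} proved the following theorem, with an extra factor $\log(n/k^3)$ in the first term of each bound.

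\begin{theorem}\label{thm:main}
For every $k\ge2$, every family $\Lambda$ of pairwise non-overlapping $k$-rich lenses formed by $n$ circles in the plane satisfies
\[
|\Lambda|=O\left(\frac{n^{3/2}}{k^{5/2}}+\frac nk\right)
\qquad\text{and}\qquad
\deg(\Lambda)=O\left(\frac{n^{3/2}}{k^{3/2}}+n\right).
\]
\end{theorem}

We keep the plan of the first proof in~\cite{ERSZ}. Circles become points of $\reals^3$ and lenses become lines, with no three lenses of one circle giving coplanar lines. The points are partitioned by a polynomial of degree proportional to $k$, and the case $k=2$ is applied in each cell. The two difficult parts of that proof are replaced.

The first is the zero set of the polynomial. In~\cite{ERSZ} it is split into planes, reguli, singly ruled surfaces and unruled surfaces. This leaves exceptional lines, so large $k$ is treated separately, by an inductive variant of the Guth--Katz incidence theorem that uses partitioning for varieties. In Section~\ref{sec:proof} we handle the zero set in one paragraph, by comparing orders of vanishing. There are no exceptional lines, and hence no separate ranges of $k$. We also bound $\deg(\Lambda)$ directly, without a dyadic summation. The device is borrowed from work on the joints problem~\cite{GKj,KSS,Qu,Zh}.

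The second is the case $k=2$, which \cite{ERSZ} quotes from~\cite{MT}. We prove it in Section~\ref{sec:prelim}. As in~\cite{MT}, the proof goes through reversed cyclic orders, which were introduced by Pinchasi and Radoi\v{c}i\'c~\cite{PR}. We read the reversal off a convex polytope with six vertices, and we shorten the counting argument of~\cite{JJMT} by using complex weights.

\medskip
\noindent\emph{Remarks.}\\
1. The contribution is the proof. The logarithm alone could also be removed by substituting \cite{JJMT} for \cite{MT} in~\cite{ERSZ}.

\smallskip
\noindent 2. The proof allows the arcs of different lenses to share endpoints, as they do in applications to incidences. No general position is assumed.

\section{Preliminaries: Convex polygons and the case $k=2$}\label{sec:prelim}

We first turn lenses into common sides of polygons. Throughout, $\PP$ is a set of two-dimensional convex polygons in $\reals^3$ that lie in \emph{distinct nonvertical planes}. A \emph{side} of a polygon is a maximal segment of its boundary. For a set $S$ of segments, an \emph{incidence} is a pair $(P,s)\in\PP\times S$ in which $s$ is a side of $P$. Let $I(\PP,S)$ be the number of incidences.

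\begin{lemma}\label{lem:lift}
If $\Lambda$ is a family of pairwise non-overlapping lenses formed by $n$ circles, then there are $\PP$ and $S$ with $|\PP|=n$, $|S|\le|\Lambda|$ and $\deg(\Lambda)\le I(\PP,S)+n$.
\end{lemma}

\begin{proof}
Among the lenses in which a circle $c$ participates, at most one has endpoints that are antipodal on $c$. The term $n$ accounts for these. The shorter arcs of the others have disjoint interiors, so their chords are distinct sides of a convex polygon inscribed in $c$. (Take the convex hull of the endpoints, adding points of $c$ outside the arcs if there are fewer than three.)

Lift the vertices of this polygon by $(x,y)\mapsto(x,y,x^2+y^2)$. If $c$ has equation $x^2+y^2=\alpha x+\beta y+\gamma$, the lifted vertices span an affine copy $P_c$ of the polygon in the plane $z=\alpha x+\beta y+\gamma$. Different circles give different planes. Let $\PP$ consist of the polygons $P_c$, and let $S$ consist of the segments joining the two lifted endpoints of each lens.
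\end{proof}

The next lemma is the case of the main theorem of~\cite{JJMT} that concerns neighborhoods in a graph. Counting pairs with signs goes back to~\cite{PR,MT}, and splitting each list into just two halves is the idea of~\cite{JJMT}. We give the halves the weights $i=\sqrt{-1}$ and $1$, which reduces the comparison of two lists to the identity~\eqref{eq:key}.

\begin{lemma}\label{lem:reverse}
Let $G$ be a simple graph on $n$ vertices, with a cyclic order on each neighborhood $N(v)$. Suppose that any three common neighbors of two distinct vertices $u,v$ have opposite cyclic orders in $N(u)$ and $N(v)$. Then the degrees $d_v$ satisfy $\sum_v d_v\le3n^{3/2}$.
\end{lemma}

\begin{proof}
Put $W=\sum_v d_v(d_v-1)=\sum_{u\ne v}|N(u)\cap N(v)|$; all sums over pairs are over ordered pairs. Cut each cyclic order anywhere to make $N(v)$ a list. Let $w_v=i$ on the first $\lfloor d_v/2\rfloor$ members of the list and $w_v=1$ on the rest. Define an $n\times n$ matrix $X_v$ by
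\[
X_v(a,b)=\pm\, w_v(a)\overline{w_v(b)}\qquad\text{for distinct } a,b\in N(v),
\]
with the plus sign if $a$ precedes $b$ and the minus sign otherwise. All other entries are $0$. We use the inner product $\langle X,Y\rangle=\sum_{a,b}X(a,b)\overline{Y(a,b)}$, so that $\sum_v\|X_v\|^2=W$.

Let $u\ne v$, and write $T=N(u)\cap N(v)$ as $a_1,\dots,a_t$ in the order of the list of $u$. By hypothesis, its order in the list of $v$ is $a_j,\dots,a_1,a_t,\dots,a_{j+1}$ for some $j$. Let $\varepsilon=1$ on $a_1,\dots,a_j$ and $\varepsilon=-1$ on the rest of $T$. For distinct $a,b\in T$, the signs in $X_u(a,b)$ and $X_v(a,b)$ then have product $-\varepsilon(a)\varepsilon(b)$. With $\zeta(a)=\varepsilon(a)w_u(a)\overline{w_v(a)}$, this gives
\begin{equation}\label{eq:key}
\langle X_u,X_v\rangle
=-\sum_{\substack{a,b\in T\\ a\ne b}}\zeta(a)\overline{\zeta(b)}
=|T|-\Big|\sum_{a\in T}\zeta(a)\Big|^2\le|T|.
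\end{equation}
Hence $X=\sum_vX_v$ satisfies $\|X\|^2\le 2W$.

For $a,b\in N(v)$, the sum $X_v(a,b)+X_v(b,a)$ is $2i$ if $a$ and $b$ lie in different halves of the list, and $0$ otherwise. So the $n^2$ entries of $X$ add up to $2i\sum_v\lfloor d_v^2/4\rfloor$, which has modulus at least $W/2$. By Cauchy--Schwarz, $W^2/4\le n^2\|X\|^2\le2n^2W$, so $W\le8n^2$. Thus $\sum_vd_v^2\le9n^2$, and Cauchy--Schwarz gives $\sum_vd_v\le3n^{3/2}$.
\end{proof}

If two polygons of $\PP$ have a common side, then their planes intersect in the line through it. So they have no other common side, and the plane of each meets the other polygon in exactly that side. A \emph{contact graph} is a simple graph on $\PP$ in which adjacent polygons have a common side, and different edges at a polygon use different sides of it. The following is the case $k=2$ in the form we need.

\begin{proposition}\label{prop:two}
The degrees in a contact graph on $n$ polygons add up to at most $12n^{3/2}$.
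\end{proposition}

\begin{proof}
For each polygon $P$, choose independently and uniformly one of the two closed half-spaces bounded by its plane, and call it $H_P$. Keep an edge $PQ$ if $P\subset H_Q$ and $Q\subset H_P$. This has probability $1/4$, so some choice leaves a graph $G$ with at least a quarter of the edges. Order the neighbors of $P$ in $G$ as their sides occur around $P$, counterclockwise when seen from outside $H_P$. It suffices to verify the hypothesis of Lemma~\ref{lem:reverse}.

Let $Q_1,Q_2,Q_3$ be common neighbors of $P\ne P'$. Let $r_j$ and $r'_j$ be the midpoints of the sides that $Q_j$ shares with $P$ and $P'$, respectively. The point $r_j$ lies in the planes of $P$ and $Q_j$. For $l\ne j$ it is interior to $H_{Q_l}$, being a point of $P$ off the side shared with $Q_l$. It is also interior to $H_{P'}$, being a point of $Q_j$ off the side shared with $P'$. The symmetric statements hold for $r'_j$.

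The planes of the five polygons therefore support the convex hull $K$ of the six midpoints. They meet $K$ in two disjoint triangular facets $r_1r_2r_3$ and $r'_1r'_2r'_3$, and in three disjoint edges $r_jr'_j$. Join the centroid of each triangle to its corners. Together with the three edges, these segments form three internally disjoint paths between the centroids, on the topological sphere $\partial K$. Seen from outside, such paths leave their two ends in opposite cyclic orders, as meridians do at the poles. Since $K\subset H_P\cap H_{P'}$, these are the cyclic orders of $Q_1,Q_2,Q_3$ in $N(P)$ and $N(P')$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Reduction to $k=2$}\label{sec:proof}

For a polynomial $f$ on $\reals^3$ with zero set $Z(f)$, the connected components of $\reals^3\setminus Z(f)$ are called \emph{cells}. We use polynomial partitioning in its standard form.

\begin{theorem}[Guth and Katz {\cite[Theorem 4.1]{GK}}]\label{thm:partition}
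There is a constant $A\ge1$ such that, for any $n$ points in $\reals^3$ and any real $D>0$, some nonzero polynomial of degree at most $D$ has at most $An/D^3$ of the points in each of its cells.
\end{theorem}

The theorem is usually stated for $D\ge1$. For $D<1$ the polynomial $f=1$ will do.

\begin{proposition}\label{prop:main}
If $|\PP|=n$ and $|S|=m$, then for every real $D>0$,
\[
I(\PP,S)\le 2n+(2D+1)m+12\sqrt A\,(n/D)^{3/2}.
\]
\end{proposition}

\begin{proof}
We may assume that every segment of $S$ is a side of some polygon, and hence nonvertical. To a polygon $P$ in the plane $z=\alpha x+\beta y+\gamma$ assign the point $P^*=(\alpha,\beta,\gamma)$. These $n$ points are distinct. The nonvertical planes containing a segment $s$ correspond in the same way to a line $s^*$, and $P^*\in s^*$ for every incidence $(P,s)$.

If $s_1,s_2,s_3$ are three sides of one polygon, then \emph{the directions of $s_1^*,s_2^*,s_3^*$ are linearly independent}. Indeed, the direction of $s^*$ is the coefficient vector of the line $\alpha x+\beta y+\gamma=0$ through the $xy$-projection of $s$. A dependence would make the lines through three sides of the projected polygon concurrent or parallel, which convexity forbids.

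Apply Theorem~\ref{thm:partition} to the points $P^*$ to obtain $f$. We count the incidences $(P,s)$ according to the position of $P^*$.

\medskip
\noindent\emph{On the zero set.}
For $\xi\in\reals^3$, let $\mu(\xi)$ be the least order of a partial derivative of $f$ that is nonzero at $\xi$, where $f$ itself has order $0$. For a line $\ell$, let $\mu(\ell)=\min_{\xi\in\ell}\mu(\xi)$. Some derivative of order $\mu(\ell)$ is not identically zero on $\ell$, and it vanishes wherever $\mu(\xi)>\mu(\ell)$. So $\ell$ has at most $D$ such points, and at most $Dm$ incidences satisfy $\mu(P^*)>\mu(s^*)$. Now fix $P^*\in Z(f)$. As $\mu(P^*)\ge1$, some derivative $g$ of order $\mu(P^*)-1$ has $\nabla g(P^*)\ne0$. If $(P,s)$ is an incidence with $\mu(P^*)=\mu(s^*)$, then $g$ vanishes on all of $s^*$, so $s^*$ is orthogonal to $\nabla g(P^*)$. By linear independence, this happens for at most two sides of $P$. The zero set thus accounts for at most $Dm+2n$ incidences.

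\medskip
\noindent\emph{In the cells.}
For each $s\in S$ and each cell $\tau$, group the polygons $P$ with side $s$ and $P^*\in\tau$ into disjoint pairs, leaving at most one over. A line meets at most $D+1$ cells, so at most $(D+1)m$ incidences are left over. The pairs formed in $\tau$, over all $s$, are the edges of a contact graph on the $n_\tau$ polygons with $P^*\in\tau$. No pair is formed twice, because two polygons have at most one common side. By Proposition~\ref{prop:two}, the number of paired incidences is at most
\[
12\sum_\tau n_\tau^{3/2}\le12\,n\,(An/D^3)^{1/2}=12\sqrt A\,(n/D)^{3/2}.
\]
Adding the contributions proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lift} and Proposition~\ref{prop:main} give
\begin{equation}\label{eq:master}
\deg(\Lambda)\le3n+(2D+1)|\Lambda|+12\sqrt A\,(n/D)^{3/2}.
\end{equation}
Take $D=k/8$. Since $k\ge2$, the middle term is at most $\frac34k|\Lambda|\le\frac34\deg(\Lambda)$. Therefore
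\[
k|\Lambda|\le\deg(\Lambda)\le12n+48\sqrt A\,(8n/k)^{3/2}.\qedhere
\]
\end{proof}

\section{Circle-lens incidences}

Inequality~\eqref{eq:master} does not require the lenses to be rich. Another choice of $D$ gives the circle-lens incidence bound of~\cite[Section 5.2]{ERSZ}, again without the logarithm.

\begin{theorem}
Any family $\Lambda$ of $m\ge1$ pairwise non-overlapping lenses formed by $n$ circles satisfies $\deg(\Lambda)=O(m^{3/5}n^{3/5}+m+n)$. The term $m$ can be omitted if all the lenses are $2$-rich.
\end{theorem}

\begin{proof}
Take $D=n^{3/5}/m^{2/5}$ in~\eqref{eq:master}. For $2$-rich lenses, Theorem~\ref{thm:main} gives $m=O(n^{3/2})$, and hence $m=O(m^{3/5}n^{3/5})$.
\end{proof}

\section{Discussion}

\paragraph{Convex polygons.}
Circles were used only in Lemma~\ref{lem:lift}, so Theorem~\ref{thm:main} holds equally for segments that are sides of at least $k$ out of $n$ convex polygons in distinct planes. Graphs of side contacts between convex polygons in space were studied by Arseneva et al.~\cite{AKKLSVW} and by Schulz~\cite{Sch}, who also consider one-sided configurations like those in the proof of Proposition~\ref{prop:two}. Schulz bounds the number of edges by $O(n^{5/3})$. When the planes are distinct, Proposition~\ref{prop:two} gives $O(n^{3/2})$.

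\paragraph{Smaller exponents.}
For polygons that come from circles, the pairs formed in a cell correspond to non-overlapping lenses of degree two, provided we pair only the incidences counted in Lemma~\ref{lem:lift}. So any bound $O(n^{1+\delta})$ for $k=2$, with $\delta>0$, can replace Proposition~\ref{prop:two}, and yields
\[
\deg(\Lambda)=O\big(n(n/k^3)^{\delta}+n\big).
\]
A recent preprint of Chan and Zheng~\cite{CZ} shows, by a considerably longer argument, that $n$ circles can be cut into $O(n^{13/9+\eta})$ pseudo-segments for every $\eta>0$. Each lens of degree two needs a cut on one of its arcs, so their result permits $\delta=4/9+\eta$. The proof of Theorem~\ref{thm:main} does not use it.

\end{document}
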